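\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\modm}{\mathcal{M}}
\newcommand{\mbar}{\overline{\mathcal{M}}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Pic}{\operatorname{Pic}}

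\begin{document}

\title{Effective Chern classes on the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C17; 14C25; 14H10; 14J60}

\begin{abstract}
We prove that over the complex numbers every Chern class of the logarithmic cotangent bundle of $\mbar_{g,n}$ is rationally equivalent to an effective cycle. We prove the same for the Chiodo classes of negative spin. Both results follow from a theorem on direct images of adjoint line bundles along families of twisted nodal curves. For these direct images it gives a positive answer to the question of Debarre, Ein, Lazarsfeld and Voisin on the pseudo-effectivity of Chern classes of nef bundles.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Denote by $\mbar_{g,n}$, for $2g-2+n>0$, the stack of stable complex curves of genus $g$ with $n$ markings, and by $\partial$ its boundary. Write $\pi$ for the universal curve, $P_1,\dots,P_n$ for its sections, and $\omega_{\log}=\omega_\pi(\sum P_i)$. The logarithmic cotangent bundle
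\begin{equation}\label{logcot}
\Omega(\log\partial)=\pi_*(\omega_\pi\otimes\omega_{\log})
\end{equation}
is nef \cite{Kol,AMP}. By Fulton and Lazarsfeld \cite{FL}, its Chern classes therefore have non-negative degree on all subvarieties. In higher codimension a class with this property need not be effective, or even a limit of effective classes \cite{DELV}. Debarre, Ein, Lazarsfeld and Voisin \cite[\S6]{DELV} asked whether the Chern classes of a nef bundle are always such limits; see also \cite{FuLe}.

In this paper we answer the question for \eqref{logcot} and for all bundles of the same shape. Let $\pi:\cx\to B$ be a twisted curve in the sense of \cite{AV}. This is a family of connected nodal curves which may have cyclic isotropy along marked sections and balanced cyclic isotropy at nodes. Let $\cn$ be a line bundle on $\cx$. We consider three conditions:
\begin{enumerate}[(i)]
\item $B$ is a projective variety, the coarse space of $\cx$ is projective, and the generic fibre of $\pi$ is smooth; \label{fam}
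\item $\cn$ is nef and has positive degree on the fibres of $\pi$; \label{nef}
\item $\cn$ is big. \label{big}
\end{enumerate}
Under \eqref{fam} and \eqref{nef} the sheaf
\[
E(\cn)=(R^1\pi_*\cn^{-1})^\vee=\pi_*(\omega_{\cx/B}\otimes\cn)
\]
is a vector bundle on $B$.

We use the words \emph{pseudo-effective} and \emph{big} for classes in rational Chow groups, in the sense of Definition~\ref{psef}. A pseudo-effective class is numerically a limit of effective classes. A big class is rationally equivalent to a non-zero effective $\bq$-cycle, and its numerical class is in the interior of the pseudo-effective cone.

\begin{theorem}\label{main}
Let $(\cx_\ell,\cn_\ell)$, $1\leq\ell\leq m$, satisfy \eqref{fam} and \eqref{nef} over the same base $B$. Put $E_\ell=E(\cn_\ell)$ and $c_\bk=\prod_\ell c_{k_\ell}(E_\ell)$.
\begin{enumerate}[(I)]
\item For every subvariety $Z\subset B$ and all $\bk=(k_1,\dots,k_m)$, the class $c_\bk\cap[Z]$ is pseudo-effective. \label{mainpsef}
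\item Suppose that each $\cn_\ell$ satisfies \eqref{big}, that $k_\ell\leq\operatorname{rank}E_\ell$ for all $\ell$, and that $\sum k_\ell\leq\dim B$. Then $c_\bk\cap[B]$ is big. \label{mainbig}
\end{enumerate}
\end{theorem}

For the application to moduli, take integers $r,s\geq1$ and $0\leq b_i<r$ such that $r$ divides $s(2g-2+n)+\sum b_i$. Let $p:\mbar_{g,b}^{\,r,-s}\to\mbar_{g,n}$ be the moduli stack of twisted stable curves with a root
\[
\ct^{\otimes r}\cong\omega_{\log}^{-s}\Big(-\sum b_iP_i\Big).
\]
It carries the bundle $E^{r,-s}_{g,b}=(R^1\pi_*\ct)^\vee$, of rank
\[
\rho=g-1+\tfrac1r\Big(s(2g-2+n)+\sum b_i\Big).
\]
Up to sign, the push-forwards of its Chern classes are the Chiodo classes of negative spin \cite{Chi,GLN,CGG}. For $r=2$, $s=1$, $b_i=1$, the push-forward of the top Chern class is a positive multiple of Norbury's class $\Theta_{g,n}$ \cite{Nor}.

\begin{theorem}\label{moduli}
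Let $Z$ be $\mbar_{g,n}$, or any closed subvariety of it which meets $\modm_{g,n}$. The following classes are big, and hence effective in the rational Chow group.
\begin{enumerate}[(I)]
\item $c_k(\Omega(\log\partial))\cap[Z]$, for $0\leq k\leq\dim Z$.
\item $p_*c_k(E^{r,-s}_{g,b})\cap[Z]$, for $0\leq k\leq\min(\rho,\dim Z)$.
\end{enumerate}
\end{theorem}

Taking $Z=\mbar_{g,n}$ in (I) shows that the components of the Chern--Schwartz--MacPherson class $c(T(-\log\partial))\cap[\mbar_{g,n}]$ of $\modm_{g,n}$ are effective up to alternating signs. The component of dimension zero is the Euler characteristic, see \cite{GLN}. In genus zero $\Omega(\log\partial)$ is globally generated and effectivity was known; compare \cite{Huh}. Part (II) shows that $\Theta_{g,n}$ is represented by an effective cycle for every $g\geq1$.

The proof deforms $\cn$ to a torsion line bundle by subtracting an effective divisor from it continuously. Section~\ref{sec:par} defines Chern classes along such a deformation and computes their derivative. The derivative is a sum of Chern classes of the same kind on boundary divisors, all with the same sign, which allows an induction on $\dim B$. Section~\ref{sec:twisted} relates these classes to twisted curves. Section~\ref{sec:dual} treats the end of the deformation, where the Chern classes are the Segre classes of another nef bundle. Segre classes of nef bundles are pseudo-effective, and the theorems follow in Section~\ref{sec:eff}.

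Several of the ingredients are known. The Chern character formula is Chiodo's \cite{Chi}, extending Mumford's \cite{Mum}. The splitting of the bundles at nodes is the property used in \cite[\S2]{Nor} to construct $\Theta_{g,n}$. The duality of Section~\ref{sec:dual} is Mumford's relation in the equivariant form of \cite{BGP}. The use of cyclic covers to compare $E(\cn)$ with a Hodge bundle goes back to proofs of semipositivity such as \cite{Kol}.

\begin{remark}
We do not settle the question of \cite{DELV} for arbitrary nef bundles, and our argument does not treat Schur classes such as $c_2^2-c_1c_3$. For general nef bundles, the positivity results that we know concern intersection numbers: the inequalities of \cite{FL} and the Hodge--Riemann relations of \cite{LS,LZ}. They do not produce cycles. The pointwise analogue for the Chern forms of Griffiths positive bundles is false \cite{Du}.
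\end{remark}

\begin{remark}\label{notgg}
Theorem~\ref{moduli} cannot be proved by passing to a cover on which the bundles become globally generated. For $n=1$ and $g\geq3$, evaluation at $P_1$ gives a line bundle quotient of $E^{2,-1}_{g,1}$ with class $\frac12\psi_1$. Keel \cite{Kee} proved that $\psi_1$ is not semiample in characteristic zero.
\end{remark}

\section{Effective cycles}

Varieties are integral and defined over $\mathbb{C}$, and Chow groups have rational coefficients. For a projective variety $X$ with an ample class $H$, write $A^k(X)$ for the Chow group in codimension $k$ and $H^k$ for $H^k\cap[X]$. A class is \emph{effective} if it is a non-negative rational combination of classes of subvarieties. Classes on a Deligne--Mumford stack are identified with classes on its coarse space.

\begin{definition}\label{psef}
A class $\alpha\in A^k(X)$ is \emph{pseudo-effective}, written $\alpha\succeq0$, if $\alpha+\epsilon H^k$ is effective for all rational $\epsilon>0$. We write $\alpha\succeq\alpha'$ for $\alpha-\alpha'\succeq0$. For $k\leq\dim X$, the class $\alpha$ is \emph{big} if $\alpha\succeq\epsilon H^k$ for some $\epsilon>0$.
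\end{definition}

\begin{lemma}\label{cone}
These notions do not depend on $H$, and the following hold.
\begin{enumerate}[(a)]
\item Pseudo-effective classes form a convex cone, whose intersection with each finite-dimensional subspace of $A^k(X)$ is closed.
\item Pseudo-effectivity is preserved by push-forward between projective varieties, and by multiplication with a nef divisor class.
\item If $W_1,\dots,W_m$ are nef bundles and $s(W)=c(W^\vee)^{-1}$, then $\prod s_{k_\ell}(W_\ell)\succeq0$.
\item Let $\gamma(t)\in A^k(X)$ be a continuous piecewise polynomial function of $t\in[0,1]\cap\bq$. If $-\gamma'(t)\succeq0$ for all but finitely many $t$, then $\gamma(t)\succeq\gamma(1)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
A subvariety of codimension $k$ is a component of a proper intersection of $k$ divisors in a large multiple of $|H|$. So for any $\gamma\in A^k(X)$ the class $\gamma+qH^k$ is effective for $q\gg0$. This gives independence of $H$.

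Apply the same fact to plus and minus a basis of a finite-dimensional subspace. For each $\epsilon>0$, the class $\gamma+\epsilon H^k$ is then effective for all $\gamma$ near $0$ in that subspace. This proves (a).

Let $\alpha\succeq0$, let $f$ be a morphism of projective varieties and let $N$ be a nef divisor class. The classes $f_*(\alpha+\epsilon H^k)$ and $(N+\epsilon H)(\alpha+\epsilon H^k)$ are effective. Letting $\epsilon\to0$ proves (b).

The class in (c) is the push-forward of a product of nef divisors on the fibre product of the $\bp(W_\ell)$. Part (d) follows from (a) by taking Riemann sums.
\end{proof}

\section{Parabolic classes}\label{sec:par}

A \emph{split family} consists of the following data:
\begin{itemize}
\item a smooth projective variety $S$ with a simple normal crossing divisor $D=\sum D_j$;
\item a morphism $\pi:C=C_1\sqcup\dots\sqcup C_m\to S$, smooth over $S\setminus D$, where each $C_\ell$ is a smooth projective variety and a split semistable curve over $S$;
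\item disjoint sections $P_i$, each lying in the smooth locus of some $C_\ell\to S$.
\end{itemize}
As in \cite{dJ}, a split semistable curve is a flat family of connected nodal curves such that, over each scheme point, the components are smooth and geometrically irreducible and the nodes are rational.

Since $C$ is smooth, the local equation at a node is $xy=s_j$, where $s_j$ is an equation of one $D_j$. We use the following consequences.

The divisor $\pi^*D_j$ is a reduced sum of smooth \emph{vertical components} $F$. The singular locus of $\pi$ is a disjoint union of \emph{nodes} $Z_e$. Each $Z_e$ maps isomorphically onto some $D_j$ and is a component of the intersection of two vertical components $F,F'$. Let $\psi,\psi'\in A^1(Z_e)$ be the cotangent classes along $F$ and $F'$. Then
\begin{equation}\label{normal}
F|_{Z_e}=-\psi',\qquad F'|_{Z_e}=-\psi.
\end{equation}

Fix $j$, and write $\iota$ for the inclusion of $D_j$ in $S$. The disjoint union of the vertical components over $D_j$ is a split family over $D_j$. Its sections are the restrictions of the $P_i$ and the two copies of each $Z_e$ lying over $D_j$. Its nodes are cut out transversally by the remaining $Z_e$.

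\begin{definition}
A \emph{parabolic class} $\bN$ on a split family consists of an expression
\[
L=L_0+\sum_Fx_FF+\pi^*\tau,\qquad L_0\in\Pic(C),\quad x_F\in\bq,\quad\tau\in\Pic(S)_\bq,
\]
together with rational weights $a_i\in[0,1]$ on the sections. Put
\[
N=L-\sum a_iP_i\in\Pic(C)_\bq.
\]
We call $\bN$ \emph{admissible} if $N$ is nef and $L$ has positive degree on the fibres of each $C_\ell$.
\end{definition}

At a node $Z_e\subset F\cap F'$, choose \emph{node weights} $a_{e,F},a_{e,F'}\in[0,1]$ with
\[
a_{e,F}+a_{e,F'}=1,\qquad a_{e,F}\equiv x_F-x_{F'}\pmod\bz.
\]
They are unique unless $x_F-x_{F'}\in\bz$. In that case we call the node \emph{integral}, and there are two choices.

Define the power series
\[
T(z)=\frac{z}{1-e^{-z}},\qquad\beta_a(z)=\frac{1-e^{-az}T(z)}{z}.
\]
Direct calculation gives
\begin{equation}\label{beta}
\beta_{1-a}(z)=-\beta_a(-z),\qquad\beta_1=\beta_0+1,\qquad\partial_a\beta_a(z)=1-z\beta_a(z).
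\end{equation}
For $a=a_{e,F}$ put
\[
\nu_e=-\frac{\beta_a(\psi)+\beta_{1-a}(\psi')}{\psi+\psi'}.
\]
By \eqref{beta}, this is a power series in $\psi,\psi'$, and it does not depend on the choice made at an integral node.

\begin{definition}
Let $\omega=c_1(\omega_\pi)$, and write $\gamma[Y]$ for the push-forward of a class $\gamma$ on a subvariety $Y\subset C$. Define
\begin{equation}\label{chdef}
\ch(\bN_\ell)=(\pi|_{C_\ell})_*\Big(e^L\Big(T(\omega)+\sum_e\nu_e[Z_e]\Big)\Big)\in A^*(S).
\end{equation}
Let $\rho_\ell$ be its degree zero part. Put
\[
c(\bN_\ell)=\exp\sum_{k\geq1}(-1)^{k-1}(k-1)!\ch_k(\bN_\ell),\qquad c_\bk(\bN)=\prod_\ell c_{k_\ell}(\bN_\ell).
\]
\end{definition}

These classes do not depend on the sections or on their weights. They are continuous and piecewise polynomial in the $x_F$.

It is useful to have a second form of \eqref{chdef}. Let $K=\omega+\sum P_i$. We have $K|_{P_i}=0$ and $P_i|_{P_i}=-\psi_i$, and the sections are disjoint. Hence
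\[
e^{\sum a_iP_i}\,T\Big(K-\sum P_i\Big)=T(K)+\sum\beta_{a_i}(\psi_i)[P_i].
\]
The sections also avoid the nodes, so
\begin{equation}\label{chlog}
\ch(\bN_\ell)=(\pi|_{C_\ell})_*\Big(e^N\Big(T(K)+\sum_i\beta_{a_i}(\psi_i)[P_i]+\sum_e\nu_e[Z_e]\Big)\Big).
\end{equation}

\subsection{Restriction to the boundary}
Fix node weights, and let $F$ be a vertical component over $D_j$. Put
\[
L^F=L|_F+\sum_{Z_e\subset F}a_{e,F}Z_e.
\]
On $F$ we have $F|_F=\pi^*(D_j|_{D_j})-\sum_{Z_e\subset F}Z_e$. So the coefficient of $Z_e$ in $L^F$ is $x_{F'}-x_F+a_{e,F}$, which is an integer. Thus $L^F$, with the weights $a_i$ and $a_{e,F}$, is a parabolic class $\bN^F$ on $F\to D_j$. Its associated classes $N$ and $K$ are $N|_F$ and $K|_F$.

\begin{lemma}\label{pieces}
If $\bN$ is admissible, the node weights can be chosen so that every $\bN^F$ is admissible.
\end{lemma}

\begin{proof}
The class $N|_F$ is nef, so $L|_F$ has non-negative degree on the fibres. Consider the dual graph of the generic fibre of $C_\ell$ over $D_j$. Choose a vertex on which $L$ has positive degree, and a spanning tree rooted there. At each integral node of the tree, put the weight $1$ on the side further from the root. Every component other than the root then has a node of positive weight. So each $L^F$ has positive degree.
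\end{proof}

\begin{proposition}\label{vary}
Fix node weights. When the $x_F$ vary, continue the weights by the rule that $a_{e,F}-(x_F-x_{F'})$ is constant. Then \eqref{chlog} becomes polynomial in the $x_F$, and
\begin{align}
\iota^*\ch(\bN_\ell)&=\sum_{F\subset C_\ell\text{ over }D_j}\ch(\bN^F),\label{restr}\\
\frac{\partial}{\partial x_F}\ch(\bN_\ell)&=\iota_*\ch(\bN^F)\qquad\text{for }F\subset C_\ell\text{ over }D_j.\label{deriv}
\end{align}
\end{proposition}

\begin{proof}
For $\gamma\in A^*(C_\ell)$ we have $\iota^*\pi_*\gamma=\sum_F\pi_*(\gamma|_F)$. Apply this to \eqref{chlog}. The term $T(K)$, the terms of the $P_i$, and the terms of nodes not lying over $D_j$ restrict to the corresponding terms of the $\ch(\bN^F)$.

Let $Z_e\subset F\cap F'$ lie over $D_j$, and put $a=a_{e,F}$. By \eqref{normal}, the restrictions of its term to $F$ and $F'$ together contribute $e^N$ times
\[
-(\psi+\psi')\nu_e=\beta_a(\psi)+\beta_{1-a}(\psi').
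\]
These are the terms of the two sections defined by $Z_e$. This proves \eqref{restr}.

For \eqref{deriv}, differentiating $e^N$ multiplies \eqref{chlog} by $F$. As before, this gives all terms of $\iota_*\ch(\bN^F)$ except those of the sections $Z_e\subset F$. At such a node $\nu_e$ also varies. By \eqref{beta} and \eqref{normal}, the total contribution is $e^N$ times
\[
F|_{Z_e}\,\nu_e+\partial_a\nu_e
=\frac{\psi'\beta_a(\psi)+\psi'\beta_{1-a}(\psi')}{\psi+\psi'}+\frac{\psi\beta_a(\psi)-\psi'\beta_{1-a}(\psi')}{\psi+\psi'}
=\beta_a(\psi),
\]
which is the missing term.
\end{proof}

\begin{corollary}\label{varyc}
Let $\rho_F=\ch_0(\bN^F)$. With $F$ and $F'$ ranging over the vertical components of $C_\ell$ over $D_j$, we have $\iota^*c(\bN_\ell)=\prod_Fc(\bN^F)$ and
\[
\frac{\partial}{\partial x_F}c(\bN_\ell)=\iota_*\Big(\sum_{k\geq0}(\rho_F-k)\,c_k(\bN^F)\cdot\prod_{F'\neq F}c(\bN^{F'})\Big).
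\]
\end{corollary}

\begin{proof}
The first formula follows from \eqref{restr}. By \eqref{deriv}, the logarithmic derivative of $c(\bN_\ell)$ is $\iota_*\sum_{k\geq0}(-1)^kk!\ch_k(\bN^F)$. Now use the projection formula and Newton's identity
\[
c\cdot\sum_{k\geq0}(-1)^kk!\ch_k=\sum_{k\geq0}(\ch_0-k)\,c_k.\qedhere
\]
\end{proof}

\section{Twisted curves}\label{sec:twisted}

Let $\bN$ be a parabolic class with all $a_i<1$, and let $r$ clear the denominators of the $x_F$ and the $a_i$. Let $\tilde S$ be the stack of $r$th roots of all the $D_j$. Let $\tilde C$ be the stack of $r$th roots of all the $F$ and $P_i$, see \cite{Cad}. Write $\tilde D_j,\tilde F,\tilde P_i$ for the root divisors.

The equation $\pi^*D_j=\sum F$ induces a twisted curve $\tilde\pi:\tilde C\to\tilde S$. It carries the line bundles
\[
\cl=L_0\Big(\sum rx_F\tilde F\Big),\qquad\cn=\cl\Big(-\sum ra_i\tilde P_i\Big).
\]
We have $c_1(\cn)=N-\pi^*\tau$. The next statement is Chiodo's formula \cite{Chi}. We include a proof because we need it for an arbitrary line bundle.

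\begin{proposition}\label{chiodo}
For each $\ell$, we have $\ch(\bN_\ell)=e^\tau\ch\big(-(R\tilde\pi_*\cn^{-1})^\vee\big)$, the direct image being taken over $\tilde C_\ell$.
\end{proposition}

\begin{proof}
Forgetting the roots of the $P_i$ pushes $\cn^{-1}$ forward to $\cl^{-1}$, because $0\leq a_i<1$. So we may discard the sections. By Serre duality the claim becomes
\begin{equation}\label{grr}
\ch(\bN_\ell)=e^\tau\ch R\tilde\pi_*(\omega_\pi\otimes\cl).
\end{equation}
We prove \eqref{grr} by induction on $\dim S$, and we may assume $\tau=0$. If all $x_F$ are integers, it is the Grothendieck--Riemann--Roch calculation of \cite[\S5]{Mum}. It remains to show that both sides drop by the same amount when one $x_F$ is replaced by $x_F-1/r$.

The right side drops by the Chern character of $R\tilde\pi_*(\omega_\pi\otimes\cl|_{\tilde F})$. Choose the node weights with $a_{e,F}\in(0,1]$ for all $Z_e\subset F$. We have $\omega_\pi|_F=\omega_{F/D_j}(\sum Z_e)$. Forgetting the roots of the $Z_e\subset F$ rounds their coefficients down, which gives $\omega_{F/D_j}+L^F$.

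By induction, the direct image on $\tilde D_j$ therefore has Chern character $\ch(\bN^F)$. The divisor $\tilde D_j\subset\tilde S$ has class $D_j/r$. So Riemann--Roch for its inclusion shows that the right side of \eqref{grr} drops by
\[
\iota_*\Big(\ch(\bN^F)\,\frac{1-e^{-D_j/r}}{D_j}\Big)=\int_0^{1/r}\iota_*\big(e^{-uD_j}\ch(\bN^F)\big)\,du.
\]

Replacing $x_F$ by $x_F-u$, for $0\leq u\leq1/r$, keeps the weights $a_{e,F}-u$ in $[0,1]$. It changes $L^F$ by $-u\pi^*(D_j|_{D_j})$. By \eqref{deriv}, the left side of \eqref{grr} drops by the same integral.
\end{proof}

\begin{lemma}\label{concave}
If $\bN$ is admissible, then $R^0\tilde\pi_*\cl^{-1}=0$ and $R^1\tilde\pi_*\cl^{-1}$ is a vector bundle, of rank $\rho_\ell$ for the component $C_\ell$. Consequently $c_k(\bN_\ell)=0$ for $k>\rho_\ell$.
\end{lemma}

\begin{proof}
The bundle $\cl^{-1}$ has non-positive degree on every component of a fibre, and negative degree on at least one. A section vanishes on the components of negative degree. On a component of degree zero, a section with a zero vanishes identically. The fibre is connected, so it has no non-zero sections.

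The last statement follows from \eqref{grr}, which does not involve the weights $a_i$. Twisting a bundle by the rational class $\tau$ preserves the vanishing of Chern classes above the rank.
\end{proof}

The same argument shows that $E(\cn)$ is a vector bundle under conditions \eqref{fam} and \eqref{nef}. Conversely to Proposition~\ref{chiodo}, every twisted curve is described by a parabolic class after an alteration.

\begin{lemma}\label{model}
Let $(\cx_\ell,\cn_\ell)$ satisfy \eqref{fam} and \eqref{nef} over $B$, and let $X$ be the coarse space of $\cx=\bigsqcup\cx_\ell$. Suppose that $\cn^{r_0}$ descends to $X$, and let $Y\subset X$ be closed and nowhere dense.

Then there are a projective alteration $f:S\to B$, a split family $C\to S$, a birational morphism $C\to X\times_BS$ over $S$ with projection $\mu:C\to X$, and an admissible parabolic class $\bN$ with $\tau=0$, such that:
\begin{enumerate}[(a)]
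\item $\mu^{-1}(Y)$ lies in the union of the sections and the vertical components;
\item $N=\mu^*c_1(\cn)$, and $a_i\leq1-1/r_0$ for all $i$;
\item $\ch(\bN_\ell)=f^*\ch E(\cn_\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add the markings and the singular fibres to $Y$. By de Jong \cite[Theorem 5.8]{dJ}, after an alteration of $B$ each $X_\ell$ is birationally dominated by a projective split semistable curve with disjoint sections satisfying (a). Take a common alteration for all $\ell$, and resolve it so that the relevant divisor has simple normal crossings. By \cite[Proposition 3.6]{dJ}, blowing up inside the singular locus then makes the total spaces smooth and keeps them split semistable. This gives $f$, $C$ and $\mu$.

For sufficiently divisible $r$, the map $\mu$ lifts to $\tilde\mu:\tilde C\to\cx$. Indeed, near a node $\cx$ is the quotient of $\{uv=t\}$ by a cyclic group of some order $q$, and $u^q,v^q$ are coordinates on $X$. By (a), these pull back to units times monomials in equations of the $F$ and $P_i$. So they have $q$th roots \'etale locally on $\tilde C$, and the roots can be chosen with product $t$. Markings are treated in the same way. The local lifts agree over the open set where $\cx$ is a scheme, and they glue because $\tilde C$ is normal.

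Every line bundle on the root stack $\tilde C$ has the form $L_0(\sum rx_F\tilde F-\sum ra_i\tilde P_i)$ with $0\leq a_i<1$. Writing $\tilde\mu^*\cn$ in this form defines $\bN$. Since $\cn^{r_0}$ descends, $r_0a_i\in\bz$. This gives (b), and admissibility follows from \eqref{nef}.

The morphism $\tilde C\to\cx\times_B\tilde S$ is proper and birational. Its source is smooth, so the source's coarse space over an \'etale chart of the target has quotient singularities. The charts of the target are smooth or have the form $uv=\text{monomial}$. All of these singularities are rational. Hence the derived direct image of $\co_{\tilde C}$ is the structure sheaf of the target. The projection formula, base change and Proposition~\ref{chiodo} now give (c).
\end{proof}

\section{Duality}\label{sec:dual}

\begin{proposition}\label{flat}
Let $\bN$ be admissible, with $\tau=0$, all $a_i<1$, and $N=0$ in $\Pic(C)_\bq$. Then $c_\bk(\bN)\succeq0$ for all $\bk$.
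\end{proposition}

\begin{proof}
Discard the sections of weight zero. Each $C_\ell$ still has a section, because $L=\sum a_iP_i$ has positive degree. Let $\bN'$ be given by
\[
L'=\sum P_i-L,\qquad a_i'=1-a_i\in(0,1).
\]
It is admissible, it has $N'=0$, and its node weights are $1-a_{e,F}$.

Compare \eqref{chlog} for $\bN$ and $\bN'$. By \eqref{beta}, the series $\beta_{a_i}(\psi_i)$ is replaced by $-\beta_{a_i}(-\psi_i)$, and $\nu_e(\psi,\psi')$ is replaced by $\nu_e(-\psi,-\psi')$. In positive degree, $\pi_*T(K)$ has only terms of odd degree. Therefore
\[
\ch_k(\bN'_\ell)=(-1)^{k+1}\ch_k(\bN_\ell),\qquad k\geq1.
\]
Let $W_\ell=(R^1\tilde\pi_*\cn'^{-1})^\vee$ be the vector bundle on $\tilde S$ attached to $\bN'_\ell$. By Proposition~\ref{chiodo}, the last identity says
\[
c(\bN_\ell)=c(W_\ell^\vee)^{-1}=s(W_\ell).
\]

It remains to see that $W_\ell$ is nef. The line bundle $\cn'$ is torsion, say of order $q$. It defines a finite \'etale cover
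\[
\mathcal Y=\operatorname{Spec}\bigoplus_{i=0}^{q-1}\cn'^{-i}\longrightarrow\tilde C_\ell.
\]
The bundle $W_\ell$ is a direct summand of the dual of $R^1\co_{\mathcal Y}$. After base change to any smooth projective curve, this dual is the Hodge bundle of a family of nodal curves, namely the coarse space of $\mathcal Y$. Such a Hodge bundle is nef by Fujita's theorem \cite{Fuj}. For families with singular generic fibre one applies the theorem to the normalisation, after a finite base change; the residues at the nodes add a trivial quotient.

So $W_\ell$ is nef. The stack $\tilde S$ has a finite cover by a projective variety \cite{Vis}. Apply Lemma~\ref{cone}(c) on this cover and push forward.
\end{proof}

\section{Effectivity}\label{sec:eff}

We prove the next two propositions together, by induction on the dimension $d$ of the base. Write $|\bk|=\sum k_\ell$.

\begin{proposition}\label{A}
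Let $(\cx_\ell,\cn_\ell)$ satisfy \eqref{fam}--\eqref{big} over $B$, let $\rho_\ell=\operatorname{rank}E(\cn_\ell)$, and let $H$ be ample on $B$. There is $\epsilon>0$ such that, for all $\bk$,
\[
\prod_\ell c_{k_\ell}(E(\cn_\ell))\cap[B]\ \succeq\ \prod_\ell\binom{\rho_\ell}{k_\ell}\cdot(\epsilon H)^{|\bk|}.
\]
\end{proposition}

\begin{proposition}\label{B}
If $\bN$ is an admissible parabolic class on a split family, then $c_\bk(\bN)\succeq0$ for all $\bk$.
\end{proposition}

Both statements are trivial for $d=0$.

\begin{proof}[Proposition~\ref{A} in dimension $d$ implies Proposition~\ref{B} in dimension $d$]
Let $H$ be ample on $S$ and let $\eta>0$ be rational. Replace $L$ by $L+2\eta\pi^*H$. Decrease each positive weight $a_i$ by a rational $\delta$ with $0<\delta\ll\eta$. All weights are now less than $1$, and $N$ has become
\[
\Big(N+\delta\sum_{a_i>0}P_i+\eta\pi^*H\Big)+\eta\pi^*H.
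\]

The class in brackets is nef. On curves not contained in a section this is clear, and on $P_i$ the class $\delta P_i+\eta\pi^*H$ is ample. It has positive degree on the fibres of each $C_\ell$, since either $N$ has positive degree there or some weight is positive. So the new $N$ is nef and big on each $C_\ell$.

Choose a finite cover $B\to\tilde S$ by a projective variety on which the new $\tau$ is the class of a line bundle \cite{Vis,BG}. Pull back $\tilde C$ and $\cn$, and twist $\cn$ by this line bundle. The result satisfies \eqref{fam}--\eqref{big}. By Propositions~\ref{chiodo} and~\ref{A} and by push-forward, the perturbed class $c_\bk$ is pseudo-effective.

This class is a polynomial in $\eta$ and does not depend on $\delta$. Let $\eta\to0$ and use Lemma~\ref{cone}(a).
\end{proof}

\begin{proof}[Proposition~\ref{B} in dimension $d-1$ implies Proposition~\ref{A} in dimension $d$]
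We may assume $k_\ell\leq\rho_\ell$ for all $\ell$, since otherwise both sides vanish.

\smallskip
\noindent\emph{Choice of a divisor.}
Let $X$ and $r_0$ be as in Lemma~\ref{model}. The class $c_1(\cn)\in\Pic(X)_\bq$ is nef and big. By Kodaira's lemma it equals $A+G_0$, with $A$ ample and $G_0$ effective. For rational $0<\epsilon\ll\delta\ll1$, write
\[
c_1(\cn)=\big((1-\delta)c_1(\cn)+\delta A-\epsilon\pi^*H\big)+\delta G_0+\epsilon\pi^*H.
\]
The class in brackets is ample. Represent it by $1/q$ times a general member of the linear system of its $q$th multiple, for $q$ large and divisible. We obtain
\[
c_1(\cn)=G+\epsilon\pi^*H.
\]
Here $G$ is an effective $\bq$-Cartier divisor whose coefficients on the geometric generic fibres are all less than $1/r_0$.

Represent $H$ by an effective $\bq$-Cartier divisor $H_0$. Apply Lemma~\ref{model} with $Y$ the support of $G+\pi^*H_0$, and put $h=f^*H$. Then
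\[
\mu^*G=\sum_Fv_FF+\sum_ig_iP_i,\qquad v_F\geq0,\quad g_i\geq0,\quad a_i+g_i<1.
\]
The divisor $\pi^*f^*H_0$ is a combination of vertical components.

\smallskip
\noindent\emph{The deformation.}
For rational $t\in[0,1]$, let $\bN_t$ be given by
\[
L_t=L-t\sum_Fv_FF-t\epsilon\,\pi^*f^*H_0,\qquad a_i(t)=a_i+tg_i.
\]
Then $N_t=(1-t)N$ is nef, and $L_t$ has the same degree on the fibres as $L$. So $\bN_t$ is admissible, and the ranks $\rho_\ell$ do not depend on $t$. Put $\gamma_\bk(t)=c_\bk(\bN_t)$. This function is continuous and piecewise polynomial. Proposition~\ref{flat} applies to $\bN_1$ and gives
\begin{equation}\label{end}
\gamma_\bk(1)\succeq0.
\end{equation}

Consider a value $t\in(0,1)$ at which every integral node has $x_F-x_{F'}$ independent of $t$. This excludes finitely many values. Choose node weights for $\bN_t$ as in Lemma~\ref{pieces}. For nearby values of $t$, the continued weights of Proposition~\ref{vary} remain in $[0,1]$. So we may differentiate the polynomial defined by this choice.

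Adding $u\pi^*h$ to $L$ multiplies $\ch$ by $e^{uh}$. The derivative of $c_k$ at $u=0$ is $(\rho-k+1)h\,c_{k-1}$, where $\rho$ is the rank. Hence
\[
-\gamma_\bk'(t)=\sum_Fv_F\frac{\partial c_\bk}{\partial x_F}(\bN_t)+\epsilon h\sum_\ell(\rho_\ell-k_\ell+1)\,\gamma_{\bk-\mathbf e_\ell}(t),
\]
where $\mathbf e_\ell$ is the $\ell$th unit vector, and terms with a negative index are zero.

By Corollary~\ref{varyc}, each $\partial c_\bk/\partial x_F$ is the push-forward from some $D_j$ of a combination of products of Chern classes of the $\bN_t^{F'}$. The coefficients have the form $\rho_F-k$, multiplying a term that contains $c_k(\bN_t^F)$. All the $\bN_t^{F'}$ are admissible. By Lemma~\ref{concave}, the terms with $k>\rho_F$ vanish, so all remaining coefficients are non-negative.

The $\bN_t^{F'}$ together form an admissible parabolic class on a split family over $D_j$, which has dimension $d-1$. By Proposition~\ref{B} and Lemma~\ref{cone}(b), we get $\partial c_\bk/\partial x_F\succeq0$. Therefore
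\begin{equation}\label{ode}
-\gamma_\bk'(t)\succeq\epsilon h\sum_\ell(\rho_\ell-k_\ell+1)\,\gamma_{\bk-\mathbf e_\ell}(t).
\end{equation}

\smallskip
\noindent\emph{Integration.}
Put
\[
\sigma_\bk(t)=\prod_\ell\binom{\rho_\ell}{k_\ell}\cdot\big((1-t)\epsilon h\big)^{|\bk|}.
\]
The identity $(\rho-k+1)\binom\rho{k-1}=k\binom\rho k$ shows that the $\sigma_\bk$ satisfy \eqref{ode} with equality.

We claim that $\gamma_\bk(t)\succeq\sigma_\bk(t)$, and argue by induction on $|\bk|$. For $\bk=0$ both sides equal $[S]$. For $|\bk|>0$, the class $h$ is nef, so \eqref{ode} and the inductive hypothesis give $-(\gamma_\bk-\sigma_\bk)'\succeq0$. Also $\sigma_\bk(1)=0$. Lemma~\ref{cone}(d) and \eqref{end} prove the claim.

Set $t=0$. By Lemma~\ref{model}(c), the class $\gamma_\bk(0)$ is the pull-back of $\prod c_{k_\ell}(E(\cn_\ell))$. Push forward to $B$ and divide by $\deg f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
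Part~\eqref{mainbig} follows from Proposition~\ref{A}. For $Z=B$, part~\eqref{mainpsef} follows from Lemma~\ref{model} and Proposition~\ref{B}.

Let $Z\neq B$. Blow up $B$ along $Z$, and apply Lemma~\ref{model} with $Y$ the preimage of the exceptional divisor. Let $f:S\to B$ be the composite map. Some $D_j$ maps onto $Z$. By Corollary~\ref{varyc}, Lemma~\ref{pieces} and Proposition~\ref{B}, the class $\iota^*f^*c_\bk$ is pseudo-effective on $D_j$.

Multiply it by $A^{\dim D_j-\dim Z}$, with $A$ ample on $D_j$, and push forward to $Z$. The result is pseudo-effective. By the projection formula it is a positive multiple of $c_\bk\cap[Z]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moduli}]
By \eqref{logcot}, part (I) is the case $r=s=1$ of part (II). The cycle $p^*[Z]$ is a positive combination of integral closed substacks which map onto $Z$. Take a finite cover of one of them by a projective variety $B$ \cite{Vis}, and pull back the universal twisted curve.

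Add isotropy of order $r$ along the markings, with root divisors $\tilde P_i$, and put
\[
\cn=\ct^{-1}\Big(-\sum b_i\tilde P_i\Big).
\]
Then $\cn^{\otimes r}=\omega_{\log}^s$. Since $0\leq b_i<r$, we have $R^1\pi_*\cn^{-1}=R^1\pi_*\ct$. So $E(\cn)$ is the pull-back of $E^{r,-s}_{g,b}$.

By Keel \cite[Theorem 0.4]{Kee}, $\omega_{\log}$ is nef on the universal curve over $\mbar_{g,n}$, and it is big on every subvariety not contained in the boundary. Since $Z$ meets $\modm_{g,n}$ and $B\to Z$ is finite, conditions \eqref{fam}--\eqref{big} hold. Theorem~\ref{main}\eqref{mainbig} shows that $c_k(E(\cn))\cap[B]$ is big.

An ample class on the coarse space of $Z$ pulls back to an ample class on $B$. Hence the push-forward to $Z$ is big as well.
\end{proof}

\appendix
\section{Examples}

\begin{example}
In genus two the effective cycle for $\Theta_2$ can be written down. By Mumford \cite{Mum}, the group $A^2(\mbar_2)$ is spanned by the stack classes $\delta_{00},\delta_{01}$ of the two one-dimensional strata, with
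\[
\delta_0\delta_{00}=-\tfrac14,\qquad\delta_1\delta_{00}=\tfrac18,\qquad\delta_0\delta_{01}=\tfrac14,\qquad\delta_1\delta_{01}=-\tfrac1{48}.
\]
The restriction formulae of \cite{Nor} give $\int\Theta_2\,\delta_0=\frac1{16}$ and $\int\Theta_2\,\delta_1=\frac1{128}$. Hence
\[
\Theta_2=\tfrac18\delta_{00}+\tfrac38\delta_{01}.
\]
Both coefficients are positive, in agreement with Theorem~\ref{moduli}.
\end{example}

\begin{example}
Theorem~\ref{main} also applies away from moduli spaces. Let $W$ be a nef bundle of rank two on a projective variety $B$. Take $\cx=\bp(W)$ and $\cn=\co(q+2)$, for $q\geq0$. Then
\[
E(\cn)=\operatorname{Sym}^qW\otimes\det W,
\]
so all Chern classes of this bundle are pseudo-effective. For $q=1$ this says that $c_2(W)+2c_1(W)^2$ is pseudo-effective. If $W$ is ample and $\dim B\geq2$, this class is rationally equivalent to an effective $\bq$-cycle.
\end{example}

\end{document}
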